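# Multifractality in Percolation to Three-Loop Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the multifractal exponents $\psi_l$ of the current distribution in random resistor networks to third order in $\epsilon=6-d$, one order beyond the known result. Sorting the bonds by the resistance of the loop they belong to removes the need for explicit counterterms. For all $l>0$ the third-order coefficient is given in terms of harmonic sums and explicit convergent integrals. We evaluate it in closed form for the resistance exponent $\phi=\psi_1$ and the noise exponent $\psi_2$. In particular,
$$\phi=1+\frac{\epsilon}{42}+\frac{4\epsilon^2}{3087}+\Big(\frac{1165\,\zeta(3)}{14406}-\frac{3101453}{32672808}\Big)\epsilon^3+O(\epsilon^4).$$

---

Critical percolation clusters are the standard example of a random fractal [1], and random resistor networks are the standard setting for transport on them. The currents in such a network are multifractal: each of their moments has its own exponent $\psi_l$. Stenull and Janssen [2] showed that each moment is governed by a single master operator $\mathcal O^{(l)}$, and they computed $\psi_l$ to two loops. Here we obtain the three-loop term. We do so by computing the coefficient function that connects $\mathcal O^{(l)}$ to the operator counting the singly connected (red) bonds.

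The exponents were introduced by Rammal *et al.* and de Arcangelis *et al.* [3], and Park, Harris and Lubensky [4] found them to one loop. The resistance exponent has been known to two loops since the work of Lubensky and Wang [5,6]. Higher orders exist for the backbone dimension $D_B$ (three loops [7]) and for $\nu$ and $\eta$ (five loops [8]). Those of our diagrams in which every line conducts are related to twist-two operators, which have been treated to three loops in complex cubic models [9]. We know of no three-loop result for any $\psi_l$ with $0<l<\infty$.

Let a unit current flow between two connected sites $a,b$ of a critical network. The exponents are defined by the average of $\sum_{\rm bonds}|I|^{2l}$, which grows as $|a-b|^{\psi_l/\nu}$. One has $\psi_0=\nu D_B$, $\psi_1=\phi$, and $\psi_\infty=1$ for the red bonds [10]. Besides the master property of Ref. [2], our only inputs are [5–8]
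$$\begin{aligned}
D_B&=2+\tfrac{\epsilon}{21}-\tfrac{172}{9261}\epsilon^2+\tfrac{2(22680\zeta_3-74639)}{4084101}\epsilon^3+\cdots,\\
1/\nu&=2-\tfrac{5\epsilon}{21}-\tfrac{653}{18522}\epsilon^2+\big(\tfrac{356\zeta_3}{7203}-\tfrac{332009}{32672808}\big)\epsilon^3+\cdots,\\
\phi&=1+\tfrac{\epsilon}{42}+\tfrac{4}{3087}\epsilon^2+\cdots .
\end{aligned}\tag{1}$$

Throughout, $\zeta_k=\zeta(k)$, $\bar x=1-x$, and
$$e=\frac\epsilon2,\quad j=2l,\quad n=j+1,\quad m=j+2,\quad w(j)=\frac1{nm},\quad k=\frac1{e(1-e)(2-e)} .$$
The harmonic sums $S_p(m)=\sum_{i=1}^m i^{-p}$ are continued to real argument. Without an argument, $S_p$ means $S_p(m)$, and $Y=S_1+1/m$. For functions of $j$, a prime is $d/dj$ and $\Delta f=f(j)-f(0)$. The sign $\simeq$ means equality up to terms that are independent of $j$ or vanish with $e$. Integrals over fractions run over $(0,1)$.

We use the Feynman rules of Refs. [2,6], in which a $\varphi^3$ diagram is itself a network whose resistances are the Schwinger parameters $s_i$. Each line is conducting or insulating, each insulating line carries a factor $-1$, and the terminals must remain connected. Inserting $\mathcal O^{(l)}$ gives the factor $\sum_i s_i|I_i|^j=\int do\,|I_o|^j$, where $o$ runs along the lines. The $N$-loop vertex at zero momentum is therefore a sum over irreducible vacuum graphs $\mathcal G$ with three marked points,
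$$u_0^N\sum_{\mathcal G}\frac1{|{\rm Aut}\,\mathcal G|}\int\prod_i ds_i\;U^{e-3}\int da\,db\,do\sum_{\rm colourings}(\pm)\,|I_o|^j .\tag{2}$$
Here $u_0$ is the squared bare coupling divided by $(4\pi)^{d/2}$, and $U$ is the Kirchhoff polynomial. For bookkeeping we give each conducting loop a factor $Q$, as in the Potts model. Percolation is $Q=1$.

Let $\ell_o$ be the resistance seen by a battery inserted at $o$. It is infinite if $o$ is red. We insert $\theta(\ell_o-\ell)$ into (2) and call the vertex $W(\ell)$. Loop corrections with red $o$ are scaleless and vanish, so
$$W=1-Qw\sum_{N\ge1}\frac{\rho_N z^N}{Ne},\qquad z=u_0\ell^{\,e},\tag{3}$$
where $Qw\rho_N$ is the coefficient of $u_0^N$ in (2) with $\delta(\ell_o-1)$ inserted.

The poles of $W$ have three sources.

- Shrinking subgraphs without $o$ renormalize the field and the coupling. If they lie in a loop through $o$, they also renormalize $\ell$, exactly as they do any resistance.
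- A shrinking subgraph containing $o$ survives the cutoff only if $o$ is red within it. These are the divergences of $\mathcal O^{(\infty)}$.
- At distances far beyond the cutoff, the insertion reduces to $W\mathcal O^{(l)}$. By the master property, the infrared poles are those of $\mathcal O^{(l)}$ alone.

Thus $W$ renormalizes with the ratio of the factors of $\mathcal O^{(\infty)}$ and $\mathcal O^{(l)}$. At the fixed point it scales as $\xi^{(\psi_\infty-\psi_l)/\nu}$, where $\xi\sim\ell^{\nu/\phi}$ is the length belonging to $\ell$. Hence $\psi_l=1+\phi\,w\,\Theta_j$, where
$$\begin{gathered}
\Theta_j=-\frac1{Qw}\frac{d\ln W}{d\ln\ell}=z+T_2z^2+T_3z^3+\cdots,\\
T_2=\rho_2+\frac{Qw}e,\qquad T_3=\rho_3+\frac{3Qw\rho_2}{2e}+\frac{Q^2w^2}{e^2}.
\end{gathered}\tag{4}$$
We have used $\rho_1=1$, which is shown below.

Following the direct renormalization of polymer theory [11], we take $g=\Theta_0$ as the renormalized coupling. Then
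$$\Theta_j=g+\Delta T_2\,g^2+\big[\Delta T_3-2T_2(0)\,\Delta T_2\big]g^3+\cdots\tag{5}$$
has finite coefficients. The fixed point follows from (1):
$$g=\frac{2(\nu D_B-1)}\phi=\frac{2\epsilon}7+\frac{271}{126}\Big(\frac\epsilon7\Big)^2-\Big(\frac{182237}{31752}+\frac{92\zeta_3}7\Big)\Big(\frac\epsilon7\Big)^3+\cdots\tag{6}$$
This needs $\phi$ only to second order. Moreover, every $j$-independent part of $\rho_3$ drops out of (5). We write the bracket in (5) as $C^{(1)}+QC^{(2)}+Q^2C^{(3)}$.

To parametrize the diagrams, cut the line at $o$ and attach a unit battery. All potentials $V$ then lie in $[0,1]$, and reciprocity gives $|I_o|=|V_a-V_b|=:x$. A line carrying current $i$ has length $1/i$ per unit potential. Let $\mu(V)$ be the total length per unit potential. If all lines conduct, the terminals contribute $(2w)^{-1}\iint\mu(V_a)\mu(V_b)\,x^j$, with a factor $1/2$ for the two orientations of the cut.

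As coordinates we use potentials and currents, as in the dissection of rectangles [12]. The Jacobian is $U/\prod i$. The one-loop graph is a ring with $\mu=1$, which gives $\rho_1=1$. We abbreviate
$$M[f]=\frac1w\int dx\,x^jf,\qquad\langle f\rangle=M[\bar xf],\qquad L=\ln(x\bar x).$$

An insulating line of length $s$, joining points at effective resistance $R$, multiplies $U$ by $s+R$. It may carry none, one or both of the terminals, which are then attached through conducting legs. These cases have weights $1$, $s$ and $s^2/2$. Integrating over $s$, one insulating line dresses a conducting graph by
$$\Lambda=-\frac{E}{2-e}-ek\,[G(a)+G(b)]+kR_{ab}^{\,e},\quad E=\frac12\iint du\,dv\,R_{uv}^{e-2},\quad G(a)=\int du\,R_{au}^{e-1}.\tag{7}$$
On the ring an arc $x$ has $R=x\bar x$, so $\Lambda$ equals
$$H(x)=k\big[(x\bar x)^e-(6-4e)N_e\big],\qquad N_e=\Gamma(1+e)^2/\Gamma(1+2e).\tag{8}$$

Next let a conducting $N$-loop subnetwork occupy a window of potentials of width $\kappa$. Its measure is $\kappa^{Ne-2}d\kappa\,d\omega$, where $d\omega$ describes its shape. Put $\sigma=\mu-1$ at the relative position $\alpha$ in the window. Integrating over the position of the window gives
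$$\rho\simeq\int d\omega\Big\{2\int d\alpha\,\sigma\lambda_N+\frac{w(j+Ne)}{2w}\iint d\alpha\,d\alpha'\,\sigma(\alpha)\sigma(\alpha')|\alpha-\alpha'|^j\Big\},\tag{9}$$
$$\lambda_N=\int d\kappa\,\kappa^{Ne-1}\big[(1-\kappa\alpha)^m-(\kappa\alpha)^m\big],\qquad
\Phi_N=\int d\alpha\,\lambda_N=\frac{\frac{(1)_m}{(1+Ne)_m}-\frac{Ne}{m+Ne}}{Ne(1-Ne)},$$
where $(c)_m=\Gamma(c+m)/\Gamma(c)$.

A bubble with branch currents $y,\bar y$ has $d\omega=\frac12(y\bar y)^{1-e}dy$ and $\mu=1/(y\bar y)$. Let $\beta_i=B(2-i-e,2-i-e)$. The moments of $\sigma$ are $\sigma_0=\beta_0/2$, $\sigma_1=(\beta_1-\beta_0)/2$ and $\sigma_2=(\beta_2-2\beta_1+\beta_0)/2$. The conducting two-loop (theta) graph is therefore exactly
$$\rho_\theta=A+2\sigma_1\Phi_1+\sigma_2w(j+e),\qquad A=-\frac{\sigma_0}{e(1-e)}.\tag{10}$$
Configurations with both terminals in the window contribute $\frac12\beta_2w(j+e)$. The others contribute $M[3\bar x/(4e)+P]+O(e)$, with
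$$P=\tfrac{11}{12}\bar x\ln x+\tfrac56\bar x\ln\bar x+x\ln x+\tfrac52\bar x .$$

Expanding (8) and (10), and omitting a constant of order $e$, we find
$$\begin{aligned}
T_2&=-\tfrac5{2e}-\tfrac74+\tfrac12\langle L\rangle+\tfrac e4\langle3L+L^2\rangle+Q\big(\tfrac3{4e}+\tau_0+e\tau_1\big),\\
\tau_0&=\tfrac73-\tfrac56Y-w'-\tfrac{11}{12}w,\\
\tau_1&=\tfrac{50}9-\tfrac34\zeta_2-\tfrac{23}9Y+\tfrac5{12}\big(S_1^2+S_2+\tfrac2{m^2}\big)-\tfrac12w''-\tfrac{11}{12}w'+\big(\zeta_2-\tfrac{67}{36}\big)w .
\end{aligned}\tag{11}$$
Here $\langle L\rangle=1-S_1-\frac1n-\frac1m$. In particular, $T_2(0)=-\frac5{2e}-\frac{11}4+Q(\frac3{4e}+\frac{23}{24})+O(e)$.

At three loops we classify the diagrams by the conducting block (two-connected component) that contains $o$. This block has one, two or three loops.

Suppose first that the block is a ring. If a terminal lies directly on it, the dressing does not depend on $x$ and the diagram is independent of $j$. Otherwise both terminals are attached through legs, and the ring has two, three or four vertices. In each case we give the function of $x$ whose average $\langle\cdot\rangle$ enters $\rho_3$.

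With two vertices, the ring acts as a resistor $R=x\bar x$. It is closed by a line of length $s$ and a bubble of resistance $r$. Summing the colourings with zero, one or two terminals on the bubble gives
$$\begin{aligned}
&\frac14\int_0^\infty\!\frac{ds\,dr\;r^{e-2}}{(R+s+r)^{3-e}}\big[(2-Q)\beta_0s^3+2(3-Q)\beta_1s^2r+(\beta_2+2\beta_1)sr^2\big]\\
&\qquad\simeq-(x\bar x)^{2e}\Big[\frac{8-3Q}{16e^2}+\frac{196-59Q}{96e}\Big].
\end{aligned}\tag{12}$$

With three vertices, a star with lines $s_1,s_2,s_3$ is attached. Let line 3 end at the fraction $\alpha$ of the arc $x$; the other arc adds the terms with $x\leftrightarrow\bar x$. The triangle–star transformation lengthens the lines by $r_1=x\bar x\alpha$, $r_2=x\bar x\bar\alpha$ and $r_3=x^2\alpha\bar\alpha$. The colourings give the weight $2s_1s_2+(s_1+s_2)s_3+\frac12(s_1^2+s_2^2)$.

Substitute $s_i+r_i=r_i/\xi_i$ for $i=1,2$, and put $t=\alpha\xi_2+\bar\alpha\xi_1$ and $D=\bar x+xt$. Integration over $s_3$ leaves
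$$\int d\alpha\,d\xi_1d\xi_2\Big\{\frac{\bar x\,\bar\xi_1\bar\xi_2}{tD^2}+\frac{t-\xi_1\xi_2}{2t^2D}+\frac{x^{2e}\bar x^{1+e}}{2-e}\,\frac{\alpha^{1+e}\bar\xi_1^2\,\xi_2^{1-e}}{\bar\alpha^{1-e}\xi_1^{1+e}}\,\frac{D^{e-2}}t\Big\}.$$
Only the last term diverges. Replacing $t$ by $\alpha\xi_2$ in it isolates the poles as
$$-2ek^2(x\bar x)^e\int_0^xdp\,(p\bar p)^{e-1}(1-p/x)^e .$$

We integrate the finite parts at fixed $t$, and then by parts using $\bar x/D^2=\partial_t(t/D)$. The three terms become integrals of $1/D$ against $2\Xi/t-2\,\partial_t\Xi$, $\;-\Xi/t^2-(\ln t)/t$, and $\frac12-\Xi/t$, where
$$\Xi=\tfrac13\big[(\bar t^{\,3}-1)\ln t-\bar t^{\,3}\ln\bar t-t\bar t\,\big].$$
The star thus contributes $-4N_ek^2(x\bar x)^e+F_*(x)+F_*(\bar x)$, with
$$F_*(x)=\int\frac{dt}{\bar x+xt}\Big[\frac12-\frac{\ln t}t-\frac{\bar t\,\Xi}{t^2}-2\,\partial_t\Xi\Big].\tag{13}$$

With four vertices, two chords span arcs $p$ and $q$. Then $U=(s+p\bar p)(s'+q\bar q)-c^2$, where $c$ is the overlap of the arcs minus $pq$. We expand in $\chi=c^2/(p\bar pq\bar q)$.

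If one chord carries both terminals, the zeroth order is $-2N_ek^2(1-2e)(x\bar x)^e$. At order $i\ge1$, the integral over the ends of the other chord is
$$(x\bar x)^e\int dt\;t^{i-1+e}\Big[\frac2{2i+1}+\frac{\bar t}t\Big](\bar x+tx)^{1-2e}+(x\leftrightarrow\bar x).$$
At $e=0$ this is independent of $x$. Only the pole at $i=1$ matters. Its prefactor is $(x\bar x)^e/[(1-e)(2-e)(3-e)]$, and it leaves $\frac13(\bar x\ln x+x\ln\bar x)$.

If each chord carries one terminal, the zeroth order is constant and the rest is finite. It depends on $x$ only when both free ends lie on the same arc. This gives $F_\times(x)+F_\times(\bar x)$, with
$$F_\times(x)=\frac12\int_0^x\!\!\int_0^x\frac{dp\,dq}{p\bar pq\bar q}\sum_{i\ge1}\frac{\chi^i}{(i+1)(i+2)},\qquad c=\max(0,p+q-x)-pq .\tag{14}$$

The $Q^0$ terms add up to
$$-\tfrac5{2e}L-\tfrac74L^2-\tfrac{91}{12}L+F(x)+F(\bar x),\qquad F=F_*+F_\times+\tfrac13\bar x\ln x .$$
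The pole cancels in (5), and
$$C^{(1)}=\Delta\big\langle F(x)+F(\bar x)-\tfrac12L^2-\tfrac{13}{12}L\big\rangle .\tag{15}$$

Now let the block be the theta graph, dressed by (7). Its lines have lengths $s_i=r/\kappa_i$, where $r=\kappa\bar\kappa$ and $(\kappa_1,\kappa_2,\kappa_3)=(\kappa,\bar\kappa y,\bar\kappa\bar y)$. The point $o$ lies on line 1. Points a fraction $\delta$ apart on line $i$ have $R=s_i\delta(1-\bar\kappa_i\delta)$. Points at fractions $\alpha,\beta$ of lines 1 and 2 have $R=s_1\alpha\bar\alpha+s_2\beta\bar\beta+r(\alpha-\beta)^2$. The identity
$${\rm div}\big[(\alpha-\tfrac12,\beta-\tfrac12)R^{e-1}\big]=2eR^{e-1}+\tfrac12(1-e)(s_1+s_2)R^{e-2}$$
reduces $E$ to boundary terms, up to $O(e)$.

For $G(a)$, let $a$ lie at the fraction $\alpha$ of line 1. The integrals over lines 2 and 3 involve the same discriminant $1+4q$, with $q=\alpha\bar\alpha\kappa_2\kappa_3/\kappa_1$. Write $q=v(1+v)$. The two logarithms combine because
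$$\frac{(v+\alpha\kappa_2)(v+\bar\alpha\kappa_3)}{(1+v-\alpha\kappa_3)(1+v-\bar\alpha\kappa_2)}=\frac v{1+v}.$$
Their sum is $h(q)=\int dp/(p\bar p+q)$. Thus $G=2/e+\gamma_i+O(e)$ on line $i$, where
$$\gamma_i=\ln\frac{s_i^2\,\alpha\bar\alpha}{(1-\bar\kappa_i\alpha)(1-\bar\kappa_i\bar\alpha)}+h\Big(\alpha\bar\alpha\,\frac{\kappa_1\kappa_2\kappa_3}{\kappa_i^2}\Big).\tag{16}$$
Altogether,
$$\begin{aligned}
\Lambda&=-\tfrac5e-\tfrac72+\Lambda_E-\tfrac12[\gamma(a)+\gamma(b)]+\tfrac12\ln R_{ab}+O(e),\\
\Lambda_E&=-\tfrac72\ln r+\sum_i(1-2\kappa_i)\ln\kappa_i+2\sum_{i<i'}\frac{\kappa_i\ln\kappa_i+\kappa_{i'}\ln\kappa_{i'}}{\kappa_i+\kappa_{i'}} .
\end{aligned}\tag{17}$$

The $O(e)$ terms matter in the two regions where the theta measure has poles.

- As $\kappa\to0$, the $E$ and $G$ terms have a terminal that is integrated freely, so their poles are independent of $j$. In the last term of (7) we keep $k(x\bar x)^e$ unexpanded when at most one terminal is in the window.
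- As $y\to0$ with both terminals on the branch $y$, the measure is $y^{-1-e}dy$. The dressing splits into those of a large and a small ring, $\Lambda\to(\kappa/y)^eH(x/\kappa)+H(\kappa)$. We integrate this form exactly.

The contribution to $\rho_3$ is then
$$\begin{aligned}
&-\tfrac5e\rho_\theta+M\big[(\tfrac{3\bar x}{4e}+P)(k(x\bar x)^e-\tfrac1{2e})\big]-\tfrac{17}4M[P]\\
&-\tfrac1{2e}\langle H\rangle\,w(j+2e)-\tfrac1e\big(\langle H\rangle_{j\to j+e}+\tfrac5e\big)w(j+e)+I_E+I_G+I_R .
\end{aligned}\tag{18}$$
The last three terms are the integrals at $e=0$ of the nonconstant terms in (17). In them, ${\rm fp}$ means that $y$ and $\bar y$ are cut off at a small value and powers of its logarithm are dropped. With $\sigma=1/(y\bar y)-1$, integration over $o$ and the free terminals gives
$$I_E={\rm fp}\!\int\!d\kappa\,dy\,\frac{y\bar y}{\kappa^2}\,\Lambda_E\Big[\sigma\,\frac{1-\kappa^{m+1}-\bar\kappa^{m+1}}{m+1}+\frac{\sigma^2}2\bar\kappa\kappa^m\Big],\tag{19}$$
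$$I_G=-{\rm fp}\!\int\!\frac{d\kappa}\kappa\,dy\,d\alpha\Big\{\frac m2(1-y\bar y)\bar\kappa^m\alpha^n\gamma_1+\bar y\big[(1-\kappa\alpha)^m-(\kappa\alpha)^m-1+m\sigma\bar\kappa(\kappa\alpha)^n\big]\gamma_2\Big\}.\tag{20}$$
In (19) the difference $\Delta$ is to be taken under the integral, which then converges.

The first term of (20) uses a symmetry. For $a$ on line 1, at distance $s$ from the window, the weight is $1+s^m-\bar s^m+m\sigma(s\bar s^n-\bar ss^n+\kappa s^n)$. Now $\gamma_1$ depends only on $y$ and $p=s(\bar\kappa-s)/\kappa$, and $|d\kappa|/\kappa^2=dp/(s\bar s)$. The terms odd under $s\leftrightarrow\bar s$ therefore drop out, and only $m\sigma\kappa s^n$ contributes to $\Delta I_G$.

The term $I_R$ has three parts.

1. If one terminal is in the window, $R_{ab}/(x\bar x)=1+t\bar y/y$. Here $t\kappa x\bar x$ is the product of that terminal's distances from the window edges. Integrating at fixed $t$ gives the $x$-density
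$$\bar x\int dt\,\Big[\frac{\bar t}t-x\ln\Big(1+\frac{\bar t}{tx}\Big)\Big]\,\partial_t\Big(-\frac{t^2\ln t}{2\bar t}\Big)=\frac12{\rm Li}_2(\bar x).$$

2. If both are on the same branch, $R_{ab}=(x/y)[y\bar x+\bar y(1-x/\kappa)]$, and the integral is elementary.

3. If they are on opposite branches, we need the derivative at $e=0$ of $K=\int d\kappa\,dy\,d\alpha\,d\beta\;\bar\kappa\kappa^e(y\bar y)^{-e}x^jR_{ab}^{-2e}$. This is a massless two-loop propagator diagram divided by $\Gamma(2e)$. Two uses of the triangle rule [13] reduce it to beta functions and a Selberg integral:
$$\frac{e(j-2e)(j+3-2e)}{2\,\Gamma(1-e)^2}K=\frac{N_e\,\Gamma(1+l-e)^2\,\Gamma(n)}{\Gamma(2+l-2e)\Gamma(m-2e)\Gamma(1+l)}-\frac{(2-e)\Gamma(n-e)}{\Gamma(m+1-3e)} .$$

Adding the three parts,
$$\begin{aligned}
I_R={}&\tfrac m2[\zeta_2-S_2(n)]+\tfrac w2\big[\tfrac2n+\tfrac2m+S_1+S_2(n)-2\big]-\tfrac{m+1}{2m^3}\\
&-\tfrac w4\big[\partial_e\ln K|_{e=0}+\tfrac1n+\tfrac1m-2\big].
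\end{aligned}\tag{21}$$
We insert (18) and the $Q$-linear part of (12) into (4) and (5). All poles cancel, leaving
$$\begin{aligned}
C^{(2)}&=\Delta\,[X+I_E+I_G+I_R],\\
X&=M\big[P(2+\tfrac12L)\big]+\big\langle\tfrac3{16}L^2-\tfrac7{24}L\big\rangle-(2+\langle L\rangle)w'-\tfrac12\langle L\rangle'w+\tfrac54w''.
\end{aligned}\tag{22}$$

Finally, let the block have three loops, so that all lines conduct. The battery then sees two bubbles in series, two nested bubbles, or a Wheatstone bridge. For the series arrangement, the widths and gaps give Dirichlet integrals:
$$\begin{aligned}
\rho\simeq\frac{\Gamma(e-1)^2}{\Gamma(m+1+2e)}\Big\{&2\sigma_0\sigma_1\big[(e)_m+(2e)_m-(1)_m-(1+e)_m\big]\\
&+\sigma_1^2\big[(2e-1)_m-2(e)_m+(1)_m\big]+2\sigma_0\sigma_2(e-1)_m\Big\}.
\end{aligned}\tag{23}$$

A bubble nested in the branch $y$ carries an extra factor $y^{-e}$, and $\mu=1/\bar y+\mu_{\rm in}/y$. Integrated over the inner bubble, $\mu_{\rm in}$ becomes $A+\sigma_1(\alpha^e+\bar\alpha^e-1)/[e(1-e)]$. We also need $\int d\alpha\,\lambda_2\ln(\alpha\bar\alpha)\simeq2Y+S_1/m+S_2$. With $B_{pq}=B(2-p-2e,2-q-e)$, Eq. (9) gives
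$$\begin{aligned}
\rho\simeq{}&2A(B_{11}-B_{00})\Phi_2+2\sigma_1B_{10}\Big[\frac{\Phi_2}{e(1-e)}+2Y+\frac{S_1}m+S_2\Big]\\
&+w(j+2e)\big[A(B_{02}+B_{00})+2\sigma_1B_{01}\Phi_1+B_{20}\rho_\theta\big].
\end{aligned}\tag{24}$$

The inner vertices of the bridge cut its window into zones of widths $\alpha_1,\alpha_2,\alpha_3$. Three currents cross the middle zone, with $i_1+i_2+i_3=1$ and $i_2$ in the central line. The densities in the zones are $\mu_1=1/(i_1\bar i_1)$, $\mu_2=\sum_p1/i_p$ and $\mu_3=1/(i_3\bar i_3)$. The measure is
$$d\omega=(i_1\bar i_1i_2i_3\bar i_3)^{1-e}\,(\bar i_1\bar i_3\bar\alpha_1\bar\alpha_3-i_1i_3\alpha_1\alpha_3)^{e-2}\,di_1di_3\,d\alpha_1d\alpha_3 .$$
Put $t=i_1i_3/(\bar i_1\bar i_3)$. Integration over $\alpha_3$ leaves the weight
$$\frac{(i_1i_3)^{1-e}}{(\bar i_1\bar i_3)^{e}}\,(\alpha_1\bar\alpha_1)^{e-1}\,\frac{1-(\bar t\alpha_1)^{1-e}}{(1-e)(1-\bar t\alpha_1)} .\tag{25}$$
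Up to $O(e)$, this gives $\int d\omega=\frac1{12e}+\frac13$ and $\int d\omega\,\mu(\alpha)=\frac1{2e}+\frac52$, independently of $\alpha$.

Two integrations by parts and reflection symmetry turn $(2w)^{-1}\iint\mu\mu\,|\alpha-\alpha'|^j$ into
$$\mu_1\mu_3+2(\mu_2-\mu_1)(\mu_3\bar\alpha_1^m-\mu_1\alpha_1^m)+(\mu_2-\mu_1)(\mu_2-\mu_3)\alpha_2^m .$$
By (25), the first two terms integrate to $-1/e^2-[3-S_1(n)]/e+Z$, where
$$Z=-7+2\zeta_2+3\zeta_3+\big(3+2\zeta_2+\tfrac1n\big)S_1(n)-\tfrac12S_1(n)^2-\tfrac32S_2(n).$$
The last term has a pole at $t\to1$. It integrates to $w(j+e)(1-3\zeta_2-1/e)+I_W$, where
$$I_W=\int dt\,\frac{t^2-1-(1+t+t^2)\ln t}{\bar t^{\,2}}\int d\alpha\,d\beta\;\bar\alpha\,\alpha^j\Big[\Big(1+\frac{\bar t\,\bar\alpha^2\beta\bar\beta}\alpha\Big)^{-2}-1\Big].\tag{26}$$

Let $\Sigma$ be the sum of these two results. By (9), the bridge contributes
$$\big(\tfrac5{6e}+\tfrac{13}3\big)\Phi_2+w(j+2e)\big(\Sigma-\tfrac{11}{12e}-\tfrac{14}3\big).$$
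Adding (23) and (24), we find that the double and simple poles cancel in (5). What remains is
$$\begin{aligned}
C^{(3)}=\Delta\Big\{&\frac{95S_1^2+145S_2}{144}+\frac{25S_1}{36m}+\frac{35}{36m^2}-\frac{683}{216}Y\\
&+w''\big(w-\tfrac32\big)+w'\big[2S_1(n)-\tfrac13S_1(j)-\tfrac{33}8-\tau_0\big]\\
&+w\big[Z+I_W+\tau_1-\tau_0+\tfrac{233}{216}-\tfrac32\zeta_2-\tfrac5{12}Y-w'+4(1-\zeta_2)w\\
&\qquad-\tfrac{43}{72}S_1(j)+\tfrac1{12}S_1(j)^2+\tfrac14S_2(j)\big]\Big\}.
\end{aligned}\tag{27}$$

We now set $Q=1$ and use $e=\frac74g+O(g^2)$ in (5). With (6), this gives our main result, valid for all $l>0$:
$$\boxed{\begin{aligned}
\psi_l=1+\frac1{(2l+1)(2l+2)}\Big\{&\frac{2\epsilon}7+\Big(\frac{313}{126}+4C_2\Big)\Big(\frac\epsilon7\Big)^2\\
&+\Big(8C_3+\frac{584}{63}C_2-\frac{166823}{31752}-\frac{92\zeta_3}7\Big)\Big(\frac\epsilon7\Big)^3\Big\}+O(\epsilon^4).
\end{aligned}}\tag{28}$$
Here
$$C_2=\Delta\big[\tfrac12\langle L\rangle+\tau_0\big],\qquad C_3=C^{(1)}+C^{(2)}+C^{(3)}+\tfrac74C_e,\qquad C_e=\Delta\big[\tfrac14\langle3L+L^2\rangle+\tau_1\big],$$
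with the ingredients given in (11), (15), (22) and (27).

For $l=1,2$ we carry out the remaining integrals. For functions symmetric under $x\leftrightarrow\bar x$, the average $\langle\cdot\rangle$ has the weight $1$, $6x\bar x$ and $15x\bar x(1-3x\bar x)$ at $j=0,2,4$. We integrate over $x$ first. Equation (13) then reduces to derivatives of beta functions. Equation (14) reduces to single sums over the trigamma function $\Psi'$, for example
$$2\int dx\,F_\times=\sum_{i\ge1}\frac{4\Psi'(i+1)/(2i+1)+1/i^2}{(i+1)(i+2)} .$$
The moments are:

| $p$ | $\int dx\,(x\bar x)^pF_*$ | $2\int dx\,(x\bar x)^pF_\times$ |
|---|---|---|
| 0 | $3\zeta_3+\frac34$ | $4\zeta_3-\frac32\zeta_2-\frac{47}{24}$ |
| 1 | $3\zeta_3-\frac{71}{24}$ | $\frac{17}8\zeta_3-\frac14\zeta_2-\frac{101}{48}$ |
| 2 | $-\frac53\zeta_3+\frac{613}{288}$ | $-\frac{2179}{256}\zeta_3-\frac1{20}\zeta_2+\frac{1321}{128}$ |

In (19) the weight becomes a Laurent polynomial in the $\kappa_i$. In (20) we use, with $0<{\rm Re}\,s<1$,
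$$\ln(1+q)=\int\frac{ds}{2\pi i}\frac{\pi q^s}{s\sin\pi s},\qquad h(q)=\int\frac{ds}{2\pi i}\frac{\pi B(s,s)\,q^{-s}}{\sin\pi s},$$
and in (26) the analogous representation of $(1+q)^{-2}-1$. The parameter integrals then factorize, and we sum the residues at positive integer $s$. We obtain $I_W(0)=\frac12\zeta_2-\frac54$ and the following values.

| | $l=1$ | $l=2$ |
|---|---|---|
| $\Delta X$ | $-\frac{29}{24}\zeta_2-\frac{1291}{3456}$ | $-\frac{67}{30}\zeta_2+\frac{176819}{144000}$ |
| $\Delta I_E$ | $\frac54\zeta_2-\frac{539}{576}$ | $\frac75\zeta_2-\frac{47357}{60480}$ |
| $\Delta I_G$ | $6\zeta_3-\frac{167}{864}$ | $\frac{312}{77}\zeta_3+\frac{54240161}{16632000}$ |
| $\Delta I_R$ | $-\frac12\zeta_3+\zeta_2-\frac{4991}{3456}$ | $-\frac12\zeta_3+2\zeta_2-\frac{169669}{54000}$ |
| $I_W$ | $3\zeta_3-\frac{29}{12}\zeta_2+\frac{17}{48}$ | $3\zeta_3-\frac{52}{15}\zeta_2+\frac{67}{32}$ |
| $C^{(1)}$ | $\frac{155}4\zeta_3-47$ | $\frac{165095}{256}\zeta_3-\frac{7443631}{9600}$ |
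| $C^{(2)}$ | $\frac{11}2\zeta_3+\frac{25}{24}\zeta_2-\frac{1273}{432}$ | $\frac{547}{154}\zeta_3+\frac76\zeta_2+\frac{18763057}{33264000}$ |
| $C^{(3)}$ | $-\zeta_3-\frac5{16}\zeta_2+\frac{5141}{5184}$ | $-\frac{13}{10}\zeta_3-\frac7{20}\zeta_2+\frac{4294403}{3240000}$ |
| $C_e$ | $-\frac5{12}\zeta_2+\frac{157}{216}$ | $-\frac7{15}\zeta_2+\frac{9779}{12000}$ |
| $C_2$ | $-\frac{31}{72}$ | $-\frac{659}{900}$ |
| $C_3$ | $\frac{173}4\zeta_3-\frac{247189}{5184}$ | $\frac{63783527}{98560}\zeta_3-\frac{385228368373}{498960000}$ |

Inserting them into (28) gives the resistance and noise exponents,
$$\phi=1+\frac\epsilon{42}+\frac{4\epsilon^2}{3087}+\Big(\frac{1165\,\zeta_3}{14406}-\frac{3101453}{32672808}\Big)\epsilon^3+O(\epsilon^4),\tag{29}$$
$$\psi_2=1+\frac\epsilon{105}-\frac{467\epsilon^2}{1543500}+\Big(\frac{63621607\,\zeta_3}{126772800}-\frac{2701855786061}{4492511100000}\Big)\epsilon^3+O(\epsilon^4).\tag{30}$$
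The two new coefficients are $0.002285$ and $0.001845$.

The result passes several checks. To second order, (28) agrees with Ref. [2] for all $l$. The poles in (5) cancel for every $j$ and for each power of $Q$ separately. The terms in $\zeta_2$ cancel in $C_3$ for both $l=1$ and $l=2$.

The finite parts can be tested as well. The fully conducting diagrams are those of the one-component $\varphi^3$ theory. There the insertion with $j=2$ is the stress tensor, and the one with $j=0$ is fixed by the equation of motion. This implies $\Theta_2=6\eta$ and $g=\frac32\eta-e$, where [8]
$$\eta=-\tfrac29e-\tfrac{172}{729}e^2+\big(\tfrac{128}{243}\zeta_3-\tfrac{16750}{59049}\big)e^3+\cdots .$$
These relations require $C^{(3)}-\frac34\Delta\tau_1=\frac{1559}{5184}-\zeta_3$ at $l=1$. Equations (11) and (27) give exactly this value.

For the ring and theta blocks we have also restored all $j$-independent terms. The derivation above does not need them, and we omit that calculation. Together with their subtraction term in (4), these blocks contribute
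$$\frac5{2e^2}+\frac{103}{16e}+\frac{149}{96}+\frac92\zeta_3-\frac{45}4\zeta_2$$
to $T_3(0)$. This is the value required by the three-loop backbone dimension [7] and the known renormalization group functions [6,8].

In conclusion, we have extended the whole family of multifractal exponents, including the resistance exponent, from second to third order in $\epsilon$ within renormalized perturbation theory. Through $t=(d-2)\nu+\phi$, Eq. (29) also gives the conductivity exponent to this order. For general $l$ the new coefficient is left as explicit convergent integrals, and we have given closed forms for $l=1$ and $l=2$.

The series is expected to be asymptotic, so its truncation is only indicative. The new term moves $\phi$ from $1.083$ to $1.145$ in $d=3$, and from $1.116$ to $1.262$ in $d=2$. Published simulations [14] correspond to about $1.12$ and $1.31$.

---

[1] D. Stauffer and A. Aharony, *Introduction to Percolation Theory* (Taylor & Francis, London, 1992).

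[2] O. Stenull and H. K. Janssen, *Master Operators Govern Multifractality in Percolation*, cond-mat/0002384; *Noisy random resistor networks*, cond-mat/0007129.

[3] R. Rammal, C. Tannous, P. Breton and A.-M. S. Tremblay, Phys. Rev. Lett. **54**, 1718 (1985); L. de Arcangelis, S. Redner and A. Coniglio, Phys. Rev. B **31**, 4725 (1985).

[4] Y. Park, A. B. Harris and T. C. Lubensky, Phys. Rev. B **35**, 5048 (1987).

[5] T. C. Lubensky and J. Wang, Phys. Rev. B **33**, 4998 (1986).

[6] O. Stenull, H. K. Janssen and K. Oerding, *Critical Exponents for Diluted Resistor Networks*, cond-mat/9812413.

[7] H. K. Janssen, O. Stenull and K. Oerding, cond-mat/9901223; H. K. Janssen and O. Stenull, cond-mat/9910427.

[8] O. F. de Alcantara Bonfim, J. E. Kirkham and A. J. McKane, J. Phys. A **14**, 2391 (1981); J. A. Gracey, arXiv:1506.03357; M. Borinsky, J. A. Gracey, M. V. Kompaniets and O. Schnetz, Phys. Rev. D **103**, 116024 (2021).

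[9] A. N. Manashov, S. Moch and L. A. Shumilov, arXiv:2506.05132.

[10] A. Coniglio, Phys. Rev. Lett. **46**, 250 (1981).

[11] J. des Cloizeaux, J. Physique **42**, 635 (1981).

[12] R. L. Brooks, C. A. B. Smith, A. H. Stone and W. T. Tutte, Duke Math. J. **7**, 312 (1940).

[13] K. G. Chetyrkin and F. V. Tkachov, Nucl. Phys. B **192**, 159 (1981).

[14] G. G. Batrouni, A. Hansen and B. Larson, cond-mat/9508041; P. Grassberger, cond-mat/9808095.
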